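# A short proof of the minimal volume theorem for log canonical surfaces with positive geometric genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenfei Liu determined the minimal volume of a log canonical surface of general type with prescribed positive geometric genus and prescribed boundary coefficients. We give a short proof of the full theorem, for real coefficients and in every characteristic. The main step adds the zeros of one two-form to the boundary. Hurwitz's estimate then leaves a single configuration of curves to consider.

## 1. Introduction

We work over an algebraically closed field of arbitrary characteristic. Divisors have real coefficients unless they are called integral. For a projective log canonical surface $(X,B)$ put
$$p_g(X,B)=h^0(K_X+\lfloor B\rfloor),\qquad \operatorname{vol}(K_X+B)=\limsup_{m\to\infty}\frac{h^0(\lfloor m(K_X+B)\rfloor)}{m^2/2}.$$
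The pair is of general type if its volume is positive. For $0<c\le 1$ define
$$v_1(c)=\begin{cases}\frac1{42}c^2,& c\le \frac7{13},\\[2pt] -\frac{11}6c^2+2c-\frac7{13},& \frac7{13}<c\le\frac6{11},\\[2pt] \frac1{143},& c>\frac6{11}.\end{cases}$$
For an integer $g\ge2$ define
$$v_g(c)=\begin{cases}(2c-c^2)(g-1)-2c^2,& c<\frac{g-1}{g+1},\\[2pt] g-3+\frac4{g+1},& c\ge\frac{g-1}{g+1}.\end{cases}$$
These functions are continuous and nondecreasing in $c$.

**Theorem** (Liu [L, Theorem 1.1]). *Let $\mathcal C\subset(0,1]$ be a set such that $\mathcal C\cup\{1\}$ has a minimum $c$, and let $g\ge1$. Among projective log canonical surfaces $(X,B)$ of general type with coefficients in $\mathcal C$ and $p_g(X,B)=g$, the minimal volume is $v_g(c)$. It is attained with all coefficients equal to $c$ if $c<1$, and with $B=0$ if $c=1$.*

### Previous work

For reduced boundaries and $g\ge2$, the inequality goes back to Tsunoda and Zhang [TZ]. Xu [X] recently recovered inequalities of that type over $\mathbb C$ by controlling the negative part of the Zariski decomposition.

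The theorem for arbitrary coefficients, and the harder case $g=1$, are due to Liu. His is the only proof of the full statement that I know. Alexeev, Liu and Schütt [ALS] build on it to describe the moduli of the extremal surfaces with $g=1$.

Liu first obtains a minimizer from Alexeev's theorem that volumes satisfy the descending chain condition [Al]. He develops a semistable decomposition of the boundary, and uses volume-decreasing constructions to separate its two parts on a minimizer. He then treats three possible Kodaira dimensions. In Kodaira dimension zero he goes through the classification of curves of canonical type and computes volumes in eleven cases.

### What is new

The contribution of this note is the proof. Our lower bounds use none of the steps just listed, and they need neither abundance nor log canonical models. They are proved by intersection theory on smooth surfaces.

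For $g=1$, choose a two-form $\omega$ with $K=\operatorname{div}\omega\ge -B$. Let $R$ be the reduced union of the supports of $K$ and $B$. Comparing coefficients gives
$$K+B\ \ge\ \min\{c,\tfrac12\}\,(K+R).$$
We show that $\operatorname{vol}(K+R)\ge\frac1{24}$, which is more than enough, unless $R$ contains one specific tree of ten $(-2)$-curves after blowing down. One explicit divisor handles that tree. For $g\ge2$, the bound follows from intersecting with a member of the canonical pencil and one horizontal curve.

Several ingredients are borrowed. The computation with twigs in Lemma 2 is the "bark" or "peeling" construction of Fujita and Miyanishi–Tsunoda [F, M]; we prove what we need. The idea of combining adjunction on a reduced boundary with Hurwitz's number $\frac1{42}$ is Kollár's [K1]. The extremal tree and the coefficients of the divisor $A$ in §3.2 come from Liu's example. The examples in §5 are elliptic surfaces of known type (cf. [TZ, L, ALS]), given here by one equation that works for all $g$ and all characteristics.

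## 2. Standard facts

On a smooth projective surface we use adjunction, $K\cdot C+C^2=2p_a(C)-2$, the Hodge index theorem, and the following two facts.

**Zariski decomposition** ([Z]; see [P, FKL] for real divisors). A divisor $D$ that is linearly equivalent to an effective one has a unique decomposition $D=P+N$ such that $P$ is nef, $N$ is effective with negative definite support, and $P\cdot N=0$. Moreover,
$$\operatorname{vol}(D)=P^2\ge D^2.$$
If $P^2>0$, negative definiteness follows from the other conditions by the Hodge index theorem. The volume is homogeneous of degree two, and it does not decrease when an effective divisor is added.

**Negativity.** *Let $\Gamma$ be a negative definite curve containing all components of a divisor $\Theta$ that have negative coefficient. If $\Theta\cdot C\le0$ for every component $C$ of $\Gamma$, then $\Theta\ge0$.*

Indeed, write $\Theta=\Theta^+-\Theta^-$ with $\Theta^\pm$ effective and without common components. Then $0\ge\Theta\cdot\Theta^-\ge-(\Theta^-)^2$, so $\Theta^-=0$. In particular, the positive part $P$ of an effective divisor is effective. Recall also that a chain of curves with self-intersections at most $-2$ is negative definite.

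**Reduction to smooth surfaces.** Let $f\colon Y\to X$ be a resolution of a log canonical surface $(X,B)$. Let $B_Y$ be the strict transform of $B$ plus the reduced exceptional divisor. Then $K_Y+B_Y-f^*(K_X+B)$ is effective and exceptional. So $\lfloor m(K_Y+B_Y)\rfloor$ and $\lfloor m(K_X+B)\rfloor$ have the same sections for all $m\ge1$, and
$$\operatorname{vol}(K_Y+B_Y)=\operatorname{vol}(K_X+B),\qquad p_g(Y,B_Y)=p_g(X,B).\tag{1}$$
It therefore suffices to prove the lower bounds in the following setting.

> $(*)$ $Y$ is a smooth projective surface, the nonzero coefficients of $B$ lie in $[c,1]$, and $\operatorname{vol}(K_Y+B)>0$.

## 3. The lower bound for $g=1$

### 3.1. Reduced boundaries of small volume

**Lemma 1** (Hurwitz). *Let $n\ge-2$ and $2\le m_1\le\dots\le m_s$ be integers, where $s\ge0$. Put $h=n+\sum(1-1/m_i)$. If $0<h<\frac1{24}$, then $n=-2$, $(m_1,\dots,m_s)=(2,3,7)$, and $h=\frac1{42}$.*

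*Proof.* A positive value of $h$ is at least $\frac12$ if $n\ge0$. It is at least $\frac16$ if $n=-1$, or if $n=-2$ and $s\ge4$. Hence $n=-2$ and $s=3$. A triple other than $(2,3,7)$ with $h>0$ is termwise at least $(3,3,4)$, $(2,4,5)$ or $(2,3,8)$. These give $h=\frac1{12},\frac1{20},\frac1{24}$. ∎

A *$T_{2,3,7}$-configuration* is a simple normal crossing curve made of ten $(-2)$-curves with dual graph
$$\begin{array}{ccccc}
W_1-W_2-W_3-W_4-W_5-W_6&-&C&-&V_2-V_1\\
&&|&&\\
&&U&&
\end{array}$$

**Lemma 2.** *Let $Y$ be a smooth projective surface and $K_Y=\operatorname{div}\omega$ for a nonzero rational two-form $\omega$. Let $R$ be a reduced curve containing the support of $K_Y$, and suppose that*
$$0<\operatorname{vol}(K_Y+R)<\tfrac1{24}.$$
*Then there is a sequence of contractions of $(-1)$-curves $\rho\colon Y\to Z$ such that $\rho_*R$ contains a $T_{2,3,7}$-configuration disjoint from the support of $K_Z=\rho_*K_Y$.*

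No assumption is made on the singularities of $R$.

*Proof.* **Step 1: blowing down.** For a component $C$ of $R$ put $\beta(C)=(R-C)\cdot C$, so that
$$(K+R)\cdot C=2p_a(C)-2+\beta(C).\tag{2}$$
If $E\subset R$ is a $(-1)$-curve with $\beta(E)\le2$, contract it. The divisor $K+R$ is the pullback of its image plus $(2-\beta(E))E$, so the volume is unchanged. Repeating this, we reach a surface $Z$ with no such curve. We keep the notation $R$ and $\beta$ on $Z$.

The divisor $K_Z+R$ is integral, effective and supported on $R$. Its positive part is effective and has positive square. So the portion of that positive part on some connected component $T$ of $R$ has positive square. In particular, $T$ is not negative definite.

Let $D$ be the portion of $K_Z+R$ on $T$. Then $0<\operatorname{vol}(D)<\frac1{24}$, and (2) computes $D\cdot C$ for every component $C$ of $T$.

**Step 2: twigs.** A *twig* is a chain $C_1,\dots,C_r$ of smooth rational components of $T$ such that
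$$C_i^2\le-2,\qquad C_i\cdot C_{i+1}=1,\qquad\beta(C_1)=1,\qquad \beta(C_i)=2\ \ (i\ge2).$$
It meets the rest of $T$ once, transversally, on $C_r$. A maximal twig is determined by its first curve. Two distinct maximal twigs are disjoint: otherwise their union would be a chain meeting no other component, hence all of $T$, and $T$ would be negative definite. Call a component of $T$ a *core curve* if it belongs to no twig.

For a maximal twig $\Gamma$ define integers by
$$u_{r+1}=0,\qquad u_r=1,\qquad u_{i-1}=(-C_i^2)\,u_i-u_{i+1}\quad(1\le i\le r).$$
Then $u_0>u_1>\dots>u_r=1$. Put
$$m_\Gamma=u_0\ge2,\qquad N_\Gamma=\frac1{m_\Gamma}\sum_{i=1}^r u_iC_i.$$
If all the $C_i$ are $(-2)$-curves, then $m_\Gamma=r+1$.

The recursion gives $N_\Gamma\cdot C_1=-1$ and $N_\Gamma\cdot C_i=0$ for $i\ge2$. By (2), these numbers equal $D\cdot C_i$. Set $N=\sum_\Gamma N_\Gamma$ and $P=D-N$. Then $P$ has degree zero on every component of a twig, so $P\ge0$ by negativity.

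For a core curve $C$, let $\gamma(C)$ be its intersection number with the sum of the other core curves. Formula (2) gives
$$P\cdot C=2p_a(C)-2+\gamma(C)+\sum_{\Gamma\text{ meeting }C}\Bigl(1-\frac1{m_\Gamma}\Bigr).\tag{3}$$

**Step 3: $P$ is nef.** Suppose $P\cdot C<0$ for an irreducible curve $C$. Then $C$ is a core curve, it occurs in $P$, and $C^2<0$. By (3), $p_a(C)=0$ and $\gamma(C)\le1$.

If $\gamma(C)=1$, then (3) allows at most one maximal twig to meet $C$. Thus $\beta(C)\le2$, and $C^2\le-2$ by Step 1. So $C$ is a twig or prolongs one, a contradiction.

If $\gamma(C)=0$, then $T$ consists of $C$ and the twigs meeting it, and $P^2<0$. The space of divisors supported on $T$ is the orthogonal sum of $\mathbb RP$ and the span of the twig components. So $T$ is negative definite, again a contradiction.

**Step 4: identifying $T$.** Now $D=P+N$ is the Zariski decomposition. Hence
$$0<P^2=\sum_{C\text{ core}}d_C\,(P\cdot C)<\tfrac1{24},$$
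where $d_C\in\mathbb Z_{\ge0}$ is the coefficient of $C$ in $D$. Choose $C$ with a positive term and apply Lemma 1 to (3). We get $p_a(C)=\gamma(C)=0$, so $T$ consists of the smooth rational curve $C$ and three twigs, with $m_\Gamma=2,3,7$. Also $d_C=1$, because $\frac2{42}>\frac1{24}$.

The portion of $K_Z$ on $T$ is $D-T$. It is supported on the twigs, since $d_C=1$. Its degree on a twig component $C_i$ is $K_Z\cdot C_i=-2-C_i^2\ge0$. Negativity gives $D-T\le0$. On the other hand, $D$ is integral and $D\ge N$, so its coefficients on the twigs are at least $1$.

Therefore $D=T$, and the support of $K_Z$ misses $T$. By adjunction, every component of $T$ is a $(-2)$-curve. The three twigs then have lengths $1$, $2$ and $6$. ∎

### 3.2. One divisor on the tree

Let $T$ be a $T_{2,3,7}$-configuration, labelled as above, and let $p=C\cap W_6$. Put
$$x=\min\{c,\tfrac6{11}\},\qquad y=\min\{\tfrac c7,\tfrac1{13}\},\qquad\delta=\max\{0,\,x+6y-1\},$$
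$$A=x\bigl(C+\tfrac12U+\tfrac13V_1+\tfrac23V_2\bigr)+y\sum_{i=1}^6 iW_i.$$
Then $0\le A\le cT$. The multiplicity of $A$ at $p$ is $x+6y$, which lies between $\delta$ and $1+\delta$. At every other point it is at most $\max\{\frac53x,11y\}<1$.

The bracketed divisor has square $-\frac56$, the divisor $\sum iW_i$ has square $-42$, and their product is $6$. Thus
$$A^2=-\tfrac56x^2+12xy-42y^2.$$
If $c\le\frac7{13}$, then $(x,y,\delta)=(c,\frac c7,0)$ and $A^2=c^2/42$. If $c\ge\frac7{13}$, then $y=\frac1{13}$ and $\delta=x-\frac7{13}$, so $A^2-\delta^2=-\frac{11}6x^2+2x-\frac7{13}$. In all cases,
$$\delta=x-7y,\qquad A^2-\delta^2=v_1(c).\tag{4}$$

### 3.3. The bound

**Proposition 3.** *In setting $(*)$, if $p_g(Y,B)\ge1$, then $\operatorname{vol}(K_Y+B)\ge v_1(c)$.*

*Proof.* Choose $K_Y=\operatorname{div}\omega$ with $K_Y+B\ge0$. Let $R$ be the reduced union of the supports of $K_Y$ and $B$, and put $\theta=\min\{c,\frac12\}$. We claim that
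$$K_Y+R\ \ge\ K_Y+B\ \ge\ \theta\,(K_Y+R).\tag{5}$$
The first inequality is clear. For the second, take a component of $R$, with coefficient $k\ge-1$ in $K_Y$ and coefficient $b$ in $B$. We need $k+b\ge\theta(k+1)$.

- If $k=-1$, this holds because $K_Y+B\ge0$.
- If $k=0$, the component lies in $B$, so $b\ge c$.
- If $k\ge1$, then $k\ge\frac12(k+1)$.

If $\operatorname{vol}(K_Y+R)\ge\frac1{24}$, then (5) gives
$$\operatorname{vol}(K_Y+B)\ge\min\bigl\{\tfrac{c^2}{24},\tfrac1{96}\bigr\}>v_1(c).$$

Otherwise Lemma 2 provides $\rho\colon Y\to Z$ and a configuration $T\subset Z$. The strict transforms of the components of $T$ occur in $R$ but not in $K_Y$. Hence they occur in $B$, and $B\ge\rho_*^{-1}A$.

Factor $\rho$ into point blow-ups. Let $E_j$ be the total transforms on $Y$ of their exceptional curves, and let $\mu_j$ be the multiplicities of the successive strict transforms of $A$ at their centres. Then
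$$K_Y+B\ \ge\ K_Y+\rho_*^{-1}A\ =\ \rho^*K_Z+\rho^*A+\sum_j(1-\mu_j)E_j.$$
Blowing up a node of $T$ separates its branches. So $\mu_j\le1$, except possibly for the blow-up of $p$ itself, where $\mu_j\le1+\delta$. Let $E$ be the total transform belonging to that blow-up, or $E=0$ if $p$ is not blown up. Put
$$Q=\rho^*A-\delta E.$$
Then $Q\ge0$ and $K_Y+B\ge\rho^*K_Z+Q$. The supports of $\rho^*K_Z$ and $Q$ are disjoint, and $K_Y+B\ge0$, so $K_Y+B\ge Q$. By (4),
$$\operatorname{vol}(K_Y+B)\ge\operatorname{vol}(Q)\ge Q^2\ge A^2-\delta^2=v_1(c).\qquad∎$$

## 4. The lower bound for $g\ge2$

Put $a=g-1$ and $q(b)=2ab-(a+2)b^2$. The function $q$ increases on $[0,\frac a{a+2}]$, and
$$v_g(c)=q\bigl(\min\{c,\tfrac a{a+2}\}\bigr)\le\frac{a^2}{a+2}.$$

**Proposition 4.** *In setting $(*)$, if $p_g(Y,B)\ge g\ge2$, then $\operatorname{vol}(K_Y+B)\ge v_g(c)$.*

*Proof.* Let $K_Y+B=P+N$ be the Zariski decomposition. We may assume $P^2<\frac{a^2}{a+2}$.

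If a $(-1)$-curve has degree zero against $P$, contract it and push forward $B$, $P$ and $N$. Since $P$ is the pullback of its image, we obtain a Zariski decomposition with the same volume. The geometric genus does not decrease. So we may assume there is no such curve.

Every component $C$ of $N$ now has $K_Y\cdot C\ge0$. Thus $\Delta=B-N$ satisfies $\Delta\cdot C=-K_Y\cdot C\le0$, and negativity gives
$$P=K_Y+\Delta,\qquad 0\le\Delta\le B.$$
If $\operatorname{div}\omega+B$ is effective, so is its positive part $\operatorname{div}\omega+\Delta$. Hence $L=K_Y+\lfloor\Delta\rfloor$ has at least $a+1$ independent sections. Choose $a+1$ of them. They define a rational map to $\mathbb P^a$ with nondegenerate image. Let $M$ be the moving part of this linear system.

If the image were a surface, then $a\ge2$ and its degree would be at least $a-1$. This would give $P^2\ge M^2\ge a-1\ge\frac{a^2}{a+2}$, contrary to assumption.

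So the image is a curve, of degree $n\ge a$. Resolve the map to the normalization of this curve and push a fibre forward to $Y$. This gives a nonzero, effective, nef, integral divisor $F$ with $M\equiv nF$. Writing $\{\Delta\}=\Delta-\lfloor\Delta\rfloor$, we have
$$L\equiv aF+G\ \text{ with }G\ge0,\qquad P\equiv aF+G+\{\Delta\}.\tag{6}$$
The Hodge index theorem and (6) give
$$0<P\cdot F\le \frac{P^2}{a}<\frac a{a+2}<1.$$
Now $P\cdot F=L\cdot F+\{\Delta\}\cdot F$, and $L\cdot F$ is a nonnegative integer. So $L\cdot F=0$, and hence $G\cdot F=0$. Moreover, some component $C$ of $\{\Delta\}$ has $C\cdot F\ge1$. Its coefficient $b$ satisfies
$$0<b\le P\cdot F<\frac a{a+2}.$$

The curve $C$ does not occur in $G$, so $d:=L\cdot C\ge a$. It does not occur in $\lfloor\Delta\rfloor$, so $K_Y\cdot C\le d$, and $C^2\ge-2-d$ by adjunction. Therefore
$$P\cdot C\ \ge\ d+bC^2\ \ge\ (1-b)d-2b\ \ge\ a-(a+2)b\ >\ 0.$$
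Thus $C$ does not occur in $N$. So $b$ is its coefficient in $B$, and $b\ge c$. Finally, (6) gives
$$P^2\ \ge\ a\,P\cdot F+b\,P\cdot C\ \ge\ ab+b\bigl(a-(a+2)b\bigr)=q(b)\ \ge\ q(c)=v_g(c).\qquad∎$$

## 5. The bounds are attained

For $g\ge1$, let $S_g\to\mathbb P^1$ be the smooth relatively minimal elliptic surface with Weierstrass equation
$$\eta^2+\xi\eta=\xi^3+t^{6g+1}.$$
In every characteristic, the discriminant $-t^{6g+1}(1+432\,t^{6g+1})$ is nonzero and the invariant $c_4$ equals $1$. So the equation is minimal at every finite $t$. With $s=1/t$, $\xi'=s^{2g+2}\xi$ and $\eta'=s^{3g+3}\eta$, it becomes
$$\eta'^2+s^{g+1}\xi'\eta'=\xi'^3+s^5.$$
By Tate's algorithm [S, IV.9], this equation is minimal at $s=0$, and the fibre there has type $\mathrm{II}^*$. The fundamental line bundle therefore has degree $g+1$. For a fibre $F$ and the zero section $\sigma$, the canonical bundle formula [SS] gives
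$$K_{S_g}\sim(g-1)F,\qquad \sigma^2=-(g+1),\qquad h^0(K_{S_g})=g.$$

We now construct a smooth surface $Y$ with $h^0(K_Y)=g$ and a reduced curve $H$ such that
$$\operatorname{vol}(K_Y+cH)=v_g(c)\qquad\text{for all }0<c\le1.\tag{7}$$

**The case $g\ge2$.** Take $Y=S_g$ and $H=\sigma$. Put $a=g-1$, $b=\min\{c,\frac a{a+2}\}$ and $Q=aF+b\sigma$. The number $Q\cdot\sigma=a-(a+2)b$ is nonnegative, and it vanishes if $b<c$. So $Q$ is the positive part of $aF+c\sigma$. Since $Q^2=q(b)=v_g(c)$, this proves (7).

**The case $g=1$.** Here we may take $K_{S_1}=0$. The zero section meets the $\mathrm{II}^*$ fibre in its unique component of multiplicity one, at the end of the long arm. Together they support a $T_{2,3,7}$-configuration $T$.

Let $\rho\colon Y\to S_1$ be the blow-up of $p=C\cap W_6$, with exceptional curve $E=K_Y$. Let $H$ and $\widetilde C$ be the strict transforms of $T$ and $C$. With the notation of §3.2, put
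$$Q=\rho^*A-\delta E=\rho_*^{-1}A+\min\{x+6y,1\}\,E.$$
Then $0\le Q\le K_Y+cH$. Using $\delta=x-7y$, we find that $Q$ has degree zero on every component of $H$ except possibly $\widetilde C$, and
$$Q\cdot E=\delta,\qquad Q\cdot\widetilde C=13y-\tfrac{11}6x=\begin{cases}c/42,&c\le\frac7{13},\\ 1-\frac{11}6x,&c\ge\frac7{13}.\end{cases}$$
So $Q$ is nef. The curve $E$ occurs in $K_Y+cH-Q$ only if $x+6y<1$, and then $Q\cdot E=0$. The curve $\widetilde C$ occurs in it only if $c>\frac6{11}$, and then $Q\cdot\widetilde C=0$. Hence $Q$ is the positive part of $K_Y+cH$, and (4) gives (7).

**Proof of the Theorem.** The lower bound follows from (1) and Propositions 3 and 4.

If $c<1$, then $c\in\mathcal C$. The simple normal crossing pair $(Y,cH)$ is log canonical, has geometric genus $g$, and has volume $v_g(c)$.

Suppose $c=1$. In both constructions, $H$ is a disjoint union of chains of smooth rational curves with self-intersections at most $-2$. Such chains contract to points of a normal projective surface $X$ [Ar, Theorem 2.3], and these points are log terminal [K2, §3.3]. By (1) and (7),
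$$\operatorname{vol}(K_X)=v_g(1),\qquad p_g(X,0)=h^0(K_Y+H).$$
Since $h^0(\omega_H)=h^1(\mathcal O_H)=0$, the adjunction sequence gives $h^0(K_Y+H)=h^0(K_Y)=g$. Thus $(X,0)$ attains the bound. ∎

## References

[Al] V. Alexeev, *Boundedness and $K^2$ for log surfaces*, Internat. J. Math. 5 (1994), 779–810.

[ALS] V. Alexeev, W. Liu, M. Schütt, *On the moduli space of stable surfaces with $p_g=1$ realizing the minimal volume*, arXiv:2510.17678.

[Ar] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962), 485–496.

[F] T. Fujita, *On the topology of non-complete algebraic surfaces*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 503–566.

[FKL] M. Fulger, J. Kollár, B. Lehmann, *Volume and Hilbert function of $\mathbb R$-divisors*, Michigan Math. J. 65 (2016), 371–387.

[K1] J. Kollár, *Log surfaces of general type; some conjectures*, Contemp. Math. 162 (1994), 261–275.

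[K2] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge University Press, 2013.

[L] W. Liu, *The minimal volume of log canonical surfaces of general type with positive geometric genus*, Israel J. Math. (2026); arXiv:1706.03716.

[M] M. Miyanishi, *Open Algebraic Surfaces*, CRM Monograph Series 12, American Mathematical Society, 2001.

[P] Yu. Prokhorov, *On the Zariski decomposition problem*, Proc. Steklov Inst. Math. 240 (2003), 37–65.

[S] J. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Springer, 1994.

[SS] M. Schütt, T. Shioda, *Elliptic surfaces*, Adv. Stud. Pure Math. 60 (2010), 51–160.

[TZ] S. Tsunoda, D.-Q. Zhang, *Noether's inequality for non-complete algebraic surfaces of general type*, Publ. Res. Inst. Math. Sci. 28 (1992), 21–38.

[X] S. Xu, *Noether-type inequalities for big divisors via control of the negative part*, arXiv:2510.08089.

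[Z] O. Zariski, *The theorem of Riemann–Roch for high multiples of an effective divisor on an algebraic surface*, Ann. of Math. 76 (1962), 560–615.
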